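\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypH}{Hypothesis H}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\N}{N}

\title{Sums and differences of nine fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming Schinzel's hypothesis, we prove that every integer coprime to $15$ is a sum or difference of nine fourth powers. Eight do not suffice.
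\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the solubility in integers of
\begin{equation}\label{eq:signed}
\pm x_1^4\pm x_2^4\pm\dots\pm x_9^4=n,
\end{equation}
where $n\in\ZZ$ is given and the signs may be chosen freely. Let $v(k)$ be the least number of terms $\pm x^k$ which suffices to represent every integer. Its determination is the \emph{easier Waring problem} of Wright \cite{Wri34}, see also \cite[Ch.~XXI]{HW}. One has $v(2)=3$, but to our knowledge $v(k)$ has not been found for any $k\ge 3$. Hunter \cite{Hun41} proved in 1941 that $9\le v(4)\le 10$. Whether \eqref{eq:signed} is soluble for every $n$ has remained open.

The most rigid case is $n\equiv 8\bmod 16$. A fourth power is $0$ or $1$ modulo $16$, so eight terms of \eqref{eq:signed} must then be odd and carry the same sign. Up to the sign of $n$, we must either write $n$ as a sum of nine fourth powers or solve
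\begin{equation}\label{eq:81}
x_1^4+\dots+x_8^4-y^4=n.
\end{equation}
Classical identities such as \eqref{eq:Norrie} and \eqref{eq:Hunter} below have at least two terms of each sign and cannot be used here. The circle method would reach nine variables if the conjectured bound for the eighth moment of the quartic Weyl sum were known. This is Hypothesis K$^*$, for which see Hooley \cite{Hoo97}. Unconditionally, Vaughan \cite{Vau89} treated twelve variables, and the relevant moment estimates have been improved by Br\"udern and Wooley \cite{BW21} and by Wang and Zhao \cite{WZ26}. We take a different route and deduce solubility from the following conjecture about primes \cite{SS58}.

\begin{hypH}[Schinzel]
Suppose that finitely many irreducible non-constant polynomials in $\ZZ[t]$ have positive leading coefficients, and that no prime divides all values of their product. Then they are simultaneously prime at infinitely many positive integers.
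\end{hypH}

\begin{theorem}\label{thm:main}
Assume Hypothesis H. Then \eqref{eq:signed} is soluble for every integer $n$ coprime to $15$. The number nine cannot be lowered.
\end{theorem}

The substance of Theorem~\ref{thm:main} lies in the class $8\bmod 16$, where we prove somewhat more.

\begin{theorem}\label{thm:eight}
Assume Hypothesis H. Let $n\equiv 8\bmod 16$ be divisible by neither $5$ nor $9$, and suppose that $|n|/6$ is not a square. Then one of $n$, $-n$ has infinitely many representations in the form $x_1^4+\dots+x_8^4-y^4$.
\end{theorem}

These results fall short of $v(4)=9$ in two ways: they are conditional, and they leave out certain multiples of $3$ and of $5$. We know of no obstruction for the omitted integers. The restrictions come from our construction and are used in Lemmas~\ref{lem:p0} and~\ref{lem:small}.

Our strategy is to map to \eqref{eq:81} an affine surface $u_1^2+u_1u_2+u_2^2=P(x)$ with $\deg P=12$. Six of the fourth powers are combined into a square and a multiple of a fourth power. For this we use a two-parameter version of an identity employed by Deshouillers, Kawada and Wooley \cite{DKW05}, compare also \cite{KW99}. Two more form a difference, which is a cubic polynomial. For parameters on a certain conic these contributions add up to a linear function, and the ninth variable $x$ remains at our disposal. Hypothesis H and reciprocity then make $P(x)$ a norm from $\QQ(\sqrt{-3})$, as in the work of Colliot-Th\'el\`ene and Sansuc \cite{CTS82}.

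The main task is to choose the parameters so that the resulting point is integral. Denominators do no harm at primes modulo which $n$ is a non-zero fourth power, and the next result confines them to such primes. For a non-zero integer $a$ put
\[
\cP_a=\bigl\{\ell\text{ prime}:\ \ell\equiv 3\bmod 4,\ \leg{a}{\ell}=1\bigr\}.
\]

\begin{proposition}\label{prop:conic}
Let $a\neq0$, $D>0$ and $k>0$ be integers such that $-a$ is not a square and $\sqrt D\notin\QQ(\sqrt{-1},\sqrt a)$. Suppose that the conic $\xi^2-D\eta^2=k$ has a rational point. Let $\Sigma$ be a finite set of primes containing the prime divisors of $2aDk$, and for $p\in\Sigma$ let $U_p$ be a non-empty open set of $\Qp$-points of the conic. Unless $a$ is a square, assume that there is a prime $p_1\nmid 2aD$ such that $p_1\parallel k$, $\leg{a}{p_1}=-1$ and $U_{p_1}$ is stable under $\eta\mapsto-\eta$.

Then the conic has rational points, with $\eta$ arbitrarily large and of either sign, which lie in every $U_p$ and are integral at all primes outside $\Sigma\cup\cP_a$.
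\end{proposition}

We shall create the prime $p_1$ by a congruence condition. The device of making an auxiliary split prime divide a polynomial value exactly once, and then exchanging the two ideals above it to remove a class group obstruction, is taken from Mitankin \cite{Mit}, who attributes the suggestion to Heath-Brown.

\subsection{Examples}
The first example gives the lower bound in Theorem~\ref{thm:main}. The second disposes of the residue classes which need no new argument.

\begin{example}\label{ex:56}
A representation of $56$ by eight terms $\pm x^4$ would consist of eight odd fourth powers with positive sign. Such a sum equals $8$ or is at least $88$. Hence nine terms are needed, and indeed
\[
56=13^4+9^4+7^4+5^4+3^4+3^4+3^4+3^4-14^4.
\]
\end{example}

\begin{example}\label{ex:easy}
The identities
\begin{gather}
(t+8)^4-(t-8)^4+(2t-1)^4-(2t+1)^4=4080t,\label{eq:Norrie}\\
2(2t+3)^4+(2t+6)^4+2h^4-(h-1)^4-(h+1)^4=48t+4,\label{eq:Hunter}
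\end{gather}
where $h=2t^2+8t+11$, go back to Norrie \cite{Nor11} and Hunter \cite{Hun41}. We have $4080=16\cdot3\cdot5\cdot17$, and every residue modulo $3$, $5$ or $17$ is a sum of five fourth powers. Thus \eqref{eq:Norrie} solves \eqref{eq:signed} when $n\equiv0,1,\dots,5\bmod 16$. If $n\equiv6\bmod16$, then $n-4$ is a sum of two fourth powers modulo $48$ and \eqref{eq:Hunter} applies.
\end{example}

\subsection*{Structure}
Section~\ref{sec:identities} contains the identities, and Proposition~\ref{prop:conic} is proved in section~\ref{sec:conic}. In section~\ref{sec:parameters} we attach a suitable conic to $n$. Its local points are examined in section~\ref{sec:local}, and the theorems are deduced in section~\ref{sec:proof}.

\subsection*{Notation}
We write $\ord_p$ for the $p$-adic valuation and $(\cdot,\cdot)_p$ for the Hilbert symbol, and $p\parallel k$ means $\ord_pk=1$. The letters $p$, $q$ and $\ell$, with or without subscripts, stand for primes.

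\section{Polynomial identities}\label{sec:identities}

For odd integers $r,s$ put
\begin{equation}\label{eq:cd}
c=\frac{r^4+s^4}{2},\qquad d=r^8-7r^4s^4+s^8=4c^2-9r^4s^4.
\end{equation}

\begin{lemma}\label{lem:six}
If $u_1+u_2+u_3=0$, then
\[
\sum_{j=1}^3\bigl((su_j+r^3w)^4+(ru_j-s^3w)^4\bigr)
=4c\,(u_1^2+u_1u_2+u_2^2+3r^2s^2w^2)^2+6cd\,w^4.
\]
\end{lemma}

\begin{proof}
With $U=u_1^2+u_1u_2+u_2^2$ we have $\sum u_j^2=2U$ and $\sum u_j^4=2U^2$. On the left the terms in $u_j^3w$ cancel, and those in $u_jw^3$ have sum zero. Both sides therefore equal $4cU^2+24cr^2s^2Uw^2+3(r^{12}+s^{12})w^4$.
\end{proof}

Let $\mu\in\QQ^\times$, put $m=3d\mu^4/c$, and consider the affine conic
\begin{equation}\label{eq:C}
C:\quad 3\gamma^2-12cm\,\nu^2=m^2-1.
\end{equation}
In the coordinates $\xi=3\gamma$ and $\eta=6\mu^2\nu$ its equation is
\begin{equation}\label{eq:Cnorm}
\xi^2-3d\,\eta^2=3(m^2-1).
\end{equation}
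To a point $\theta=(\gamma,\nu)$ of $C$ over a field of characteristic zero we attach the quantities
\begin{gather*}
\beta=\gamma-\tfrac12m,\qquad \sigma=\tfrac32\gamma-m,\\
L=8cm\nu(c\nu^2-\sigma),\qquad M=4cm^2\nu^2+2c^2m\nu^4-4\beta^3-\beta,
\end{gather*}
and the polynomials
\begin{gather*}
B(z)=\mu(z+\nu),\qquad Y(z)=cz^2+\beta,\qquad R(z)=cz^3+\sigma z-m\nu,\\
Q(z)=R(z)-3r^2s^2B(z)^2.
\end{gather*}

\begin{lemma}\label{lem:linear}
For every point of $C$ we have
\begin{equation}\label{eq:linear}
4cR(z)^2+6cd\,B(z)^4+\bigl(Y(z)-\tfrac12\bigr)^4-\bigl(Y(z)+\tfrac12\bigr)^4=Lz+M.
\end{equation}
\end{lemma}

\begin{proof}
The left side is $4cR^2+2c^2m(z+\nu)^4-4Y^3-Y$. Its coefficients of $z^6$, $z^5$ and $z^3$ vanish by inspection, and that of $z^4$ is $c^2(8\sigma+2m-12\beta)=0$. The coefficient of $z^2$ is
\[
c(4\sigma^2+12cm\nu^2-12\beta^2-1)=c(m^2-1-3\gamma^2+12cm\nu^2)=0.
\]
The last two coefficients are $L$ and $M$.
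\end{proof}

Let $\veps=\pm1$ and $\theta\in C(\QQ)$. Suppose that $\lambda,z\in\QQ$ and $x,u_1,u_2\in\ZZ$ satisfy
\begin{equation}\label{eq:goal}
\begin{gathered}
\lambda^4(Lz+M)+\veps x^4=n,\qquad \lambda^2Q(z)=u_1^2+u_1u_2+u_2^2,\\
\lambda B(z)\in\ZZ,\qquad \lambda\bigl(Y(z)\pm\tfrac12\bigr)\in\ZZ.
\end{gathered}
\end{equation}
Multiply \eqref{eq:linear} by $\lambda^4$ and apply Lemma~\ref{lem:six} with $w=\lambda B(z)$. This gives a solution in integers of
\begin{equation}\label{eq:eps}
x_1^4+\dots+x_7^4+\veps x^4-y^4=n.
\end{equation}
To solve \eqref{eq:goal} we shall need to control the common factors of $L$ and $M$.

\begin{lemma}\label{lem:common}
For all but finitely many values of $m$, the functions $L$ and $M$ have no common zero on $C(\overline{\QQ})$.
\end{lemma}

\begin{proof}
Put $\kappa=c\nu^2$, so that $M=4m^2\kappa+2m\kappa^2-4\beta^3-\beta$. If $m\ne0$ and $L=0$, then $\kappa=0$ or $\kappa=\frac32\gamma-m$. Accordingly $(m,\gamma)$ lies on one of the geometrically irreducible curves
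\[
3\gamma^2-m^2+1=0,\qquad 3\gamma^2-18m\gamma+11m^2+1=0.
\]
On each of them $M$ becomes a polynomial in $(m,\gamma)$. At a point with $m=0$ it equals $-4\gamma^3-\gamma=\gamma/3\ne0$, so it has finitely many zeros on the curve.
\end{proof}

\begin{remark}
The identity of \cite{DKW05} is the case $r=s=1$ of Lemma~\ref{lem:six}, and this case does not suffice. The conic is then $3\gamma^2+5\eta^2=225\mu^8-1$. Its right side is a non-zero square in $\QQ_5$ and $(3,5)_5=-1$, so $C(\QQ_5)$ is empty.
\end{remark}

\section{Approximation on affine conics}\label{sec:conic}

We prove Proposition~\ref{prop:conic}. Let $E=\QQ(\sqrt D)$, with conjugation $\alpha\mapsto\bar\alpha$ and norm $\N$, and identify a point of the conic with the element $\xi+\eta\sqrt D$ of norm $k$. Fix a rational point $\rho_0$. The conic has $\Zp$-points for every $p\notin\Sigma$. We may therefore enlarge $\Sigma$, taking for each new $U_p$ the set of $\Zp$-points, and assume that $\rho_0$ is integral outside $\Sigma$.

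Choose $\rho_p\in U_p$ for $p\in\Sigma$. By Hilbert's Theorem 90 we can write $\rho_p=\rho_0\alpha_p/\bar\alpha_p$ with $\alpha_p\in(E\otimes\Qp)^\times$. We may arrange that
\begin{equation}\label{eq:sym1}
\prod_{p\in\Sigma}(a,\N\alpha_p)_p=1.
\end{equation}
This is automatic if $a$ is a square. Otherwise we are allowed to replace $\rho_{p_1}$ by $\bar\rho_{p_1}$ and $\alpha_{p_1}$ by $\alpha_{p_1}\bar\rho_{p_1}$, which multiplies the product by $(a,k)_{p_1}=-1$.

By the assumptions on $a$ and $D$, some automorphism of $\QQ(\sqrt{-1},\sqrt a,\sqrt D)$ moves $\sqrt{-1}$ and fixes $\sqrt a$ and $\sqrt D$. Hence there is a prime $\ell_0\in\cP_a\setminus\Sigma$ which splits in $E$. Put $\Sigma'=\Sigma\cup\{\ell_0\}$ and choose $\alpha_{\ell_0}$, of norm $1$ or $\ell_0$, so that
\begin{equation}\label{eq:sym2}
\prod_{p\in\Sigma'}(-1,\N\alpha_p)_p=-1.
\end{equation}
As $a$ is a square in $\QQ_{\ell_0}$, equation \eqref{eq:sym1} holds with $\Sigma'$ in place of $\Sigma$.

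Every ray class of $E$ contains infinitely many prime ideals of degree one. Together with weak approximation, this gives a totally positive $\alpha\in E^\times$, as close as we wish to $\alpha_p$ for $p\in\Sigma'$, whose divisor away from $\Sigma'$ is a single prime ideal of prime norm $\ell\notin\Sigma'$. Apply the product formula to $(a,\N\alpha)$ and to $(-1,\N\alpha)$. From \eqref{eq:sym1} and \eqref{eq:sym2} we get $\leg{a}{\ell}=1$ and $\leg{-1}{\ell}=-1$, that is, $\ell\in\cP_a$. The point $\rho=\rho_0\alpha/\bar\alpha$ lies in every $U_p$ and is integral outside $\Sigma\cup\{\ell_0,\ell\}$.

Finally, let $\omega\in\ZZ[\sqrt D]$ be a totally positive unit other than $1$. After replacing $\omega$ by a power, all the points $\rho\omega^j$ with $j\in\ZZ$ have the same two properties. Their $\eta$-coordinates are $(\rho\omega^j-\bar\rho\omega^{-j})/(2\sqrt D)$. Since $\rho\bar\rho>0$, these are unbounded above and below. \qed

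\section{The choice of parameters}\label{sec:parameters}

From now on $n$ is an integer not divisible by $5$, $\veps=\pm1$ and $a=\veps n$. We assume that one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $n\equiv7\bmod16$ and $a\equiv1\bmod3$;
\item $n\equiv8\bmod16$, $\veps=1$ and $n\equiv1\bmod3$;
\item $n\equiv8\bmod16$, $\veps=1$, $n\equiv3\bmod9$ and $|n|/6$ is not a square.
\end{enumerate}
In each case $-a$ is not a square, so $\cP_a$ is infinite. Call an odd prime $p$ \emph{free} if $a$ is the fourth power of a unit of $\Zp$. Every prime in $\cP_a$ is free. In particular $3$ is free in cases (A) and (B).

Hypothesis H is assumed for the rest of the paper. We use it in the following standard form, compare \cite[\S4]{CTSD94}.

\begin{lemma}\label{lem:H}
Let $g_1,\dots,g_j\in\QQ[t]$ be irreducible and pairwise non-proportional, with positive leading coefficients. Let $T$ be a finite set of primes such that, for $p\notin T$, the $g_i$ lie in $\Zp[t]$ and their product takes a unit value on $\Zp$. For $p\in T$ let $t_p\in\Zp$ be a zero of none of the $g_i$. Then there are arbitrarily large integers $t$, arbitrarily close to every $t_p$, such that
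\[
g_i(t)=q_i\prod_{p\in T}p^{\ord_pg_i(t_p)}\qquad(1\le i\le j)
\]
with distinct primes $q_i$, which tend to infinity with $t$.
\end{lemma}

\begin{proof}
Let $W$ be a high power of $\prod_{p\in T}p$ and let $t_0\in\ZZ$ be close to every $t_p$. The polynomials $g_i(t_0+Wt)\prod_{p\in T}p^{-\ord_pg_i(t_p)}$ have integer coefficients and reduce to non-zero constants modulo each $p\in T$. They are distinct and satisfy the conditions of Hypothesis H.
\end{proof}

We want every prime factor of $cd$ to be either free or congruent to $1$ modulo $3$. Our $c$ will be $2$ modulo $3$, so we need a free prime in that class.

\begin{lemma}\label{lem:p0}
There is a free prime $p_0\equiv17\bmod24$.
\end{lemma}

\begin{proof}
Let $\Omega=\QQ(\zeta_8,a^{1/4})$, a Galois extension of $\QQ$. Any large prime which splits completely in $\Omega$ and is inert in $\QQ(\sqrt{-3})$ will do. By Chebotarev's theorem it suffices to show that $\sqrt{-3}\notin\Omega$. In cases (A) and (B) this holds because $\Omega$ is unramified at $3$. In case (C) the only quadratic subextension of the cyclic extension $\Omega/\QQ(\zeta_8)$ is generated by $\sqrt a$. If it contained $\sqrt{-3}$, then $3|a|$ would be a square or twice a square. Since $\ord_2a=3$, this would make $|n|/6$ a square.
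\end{proof}

\begin{lemma}\label{lem:r}
Let $s=15$. There is an integer $r$ coprime to $30$ for which the numbers \eqref{eq:cd} have the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $c=p_0q_0$ and $d=q_1q_2q_3$, where $q_0,\dots,q_3$ are distinct primes congruent to $1$ modulo $3$ and larger than $\max(59,|n|)$.
\item $c\equiv3d\equiv1\bmod16$, $c\equiv2\bmod3$, $c\equiv3\bmod5$ and $d\equiv1\bmod105$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
d=(r^2-sr-s^2)(r^2+sr-s^2)(r^4+3s^2r^2+s^4).
\]
These three factors and $r^4+s^4$ are irreducible polynomials in $r$. At $r=0$ they are units at every prime other than $3$ and $5$. Apply Lemma~\ref{lem:H} with $T=\{2,3,5,7,p_0\}$, $t_2=t_3=t_5=1$ and $t_7=0$, and with $t_{p_0}$ chosen so that $p_0\parallel t_{p_0}^4+s^4$. The last choice is possible because $p_0\equiv1\bmod8$, and then $d\equiv-9r^4s^4\not\equiv0\bmod p_0$.

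Since $15^4\equiv1\bmod32$ we obtain (ii), and with it the factorisations in (i). The three factors of $d$ are congruent to $1$ modulo $3$, and so is $q_0=c/p_0$.
\end{proof}

Fix such an $r$. The field $E=\QQ(\sqrt{3d})$ is ramified at $q_1$, so it is not contained in $\QQ(\sqrt{-1},\sqrt a)$. As $-a$ is not a square, we can fix a prime $p_1\nmid210cdn$ such that
\begin{equation}\label{eq:p1}
p_1\equiv3\bmod4,\qquad\leg{3d}{p_1}=1,\qquad\leg{a}{p_1}=-1\ \text{ unless $a$ is a square}.
\end{equation}
Put $e=1$ if $n\equiv3$ or $3+\veps\bmod5$, and $e=0$ otherwise.

\begin{proposition}\label{prop:mu}
There is a prime $t\equiv1\bmod3$, larger than $\max(59,|n|)$, such that $\mu=3\cdot5^ect$ and the integer $m=3d\mu^4/c$ have the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $m\equiv1\bmod16$ and $p_1\parallel m^2-1$. If $e=0$, then $\ord_5(m-1)=2$.
\item Every prime $p\ge7$ dividing $m^2-1$ splits in $E$, and $C(\QQ)\ne\emptyset$.
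\item $L$ and $M$ have no common zero on $C(\overline\QQ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $m=At^4$ with $A=3^55^{4e}c^3d\equiv1\bmod16$. The polynomials $At^4\pm1$ are irreducible because $\ord_3A=5$ is coprime to $4$. For $p\ge7$ there are at least two non-zero eighth powers modulo $p$, so $t(A^2t^8-1)$ takes a unit value on $\Zp$.

Apply Lemma~\ref{lem:H} to $t$, $At^4-1$ and $At^4+1$, with $T=\{2,3,5,p_1\}$ and $t_2=t_3=1$. If $e=1$ take $t_5=1$. If $e=0$, then $A\equiv1\bmod5$ and we take $t_5$ with $\ord_5(At_5^4-1)=2$. Since $p_1\equiv3\bmod4$, every square modulo $p_1$ is an eighth power, and we take $t_{p_1}$ with $p_1\parallel A^2t_{p_1}^8-1$. We obtain arbitrarily large primes $t\equiv1\bmod3$ with
\[
m-1=2^{i}5^{2-2e}p_1^{j}q_-,\qquad m+1=2p_1^{1-j}q_+,
\]
where $i\ge4$, $j\in\{0,1\}$ and $q_\pm$ are large primes. This gives (i), and (iii) follows from Lemma~\ref{lem:common}.

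For (ii) consider the symbols $(3d,m+1)$ and $(3d,3(m-1))$. Both are trivial at $\infty$, $2$ and $p_1$, where $3d$ is a square. At a prime $p\mid d$ the second entries are congruent to $1$ and $-3$, and these are squares because $p\equiv1\bmod3$. At $3$ the numbers $d$ and $1\pm m$ are squares, so the symbols are $(3,1)_3=1$ and $(3,-3)_3=1$. At any other prime, except $q_+$ for the first symbol and $q_-$ for the second, $3d$ is a unit and the second entry has even valuation.

By the product formula both symbols are trivial everywhere. Hence $q_+$ and $q_-$ split in $E$. Moreover $3(m^2-1)$ is a norm from $E$, so \eqref{eq:Cnorm} has a rational solution.
\end{proof}

The numbers $r,s,\mu$, and with them the conic $C$, are now fixed.

\section{Local solubility}\label{sec:local}

Let $\theta\in C(\Qp)$ with $L\ne0$. Define $\Lambda_p(\theta)$ as the set of $\lambda\in\Qp^\times$ for which there are $z\in\Qp$ and $x\in\Zp$ such that
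\begin{gather}
\lambda^4(Lz+M)+\veps x^4=n,\label{eq:loc1}\\
\lambda B(z),\ \ \lambda\bigl(Y(z)\pm\tfrac12\bigr),\ \ \lambda^2Q(z)\in\Zp,\label{eq:loc2}\\
Q(z)\ne0,\qquad(-3,Q(z))_p=1.\label{eq:loc3}
\end{gather}
Note that \eqref{eq:loc2} forces $\lambda\in\Zp$. The set of pairs $(\theta,\lambda)$ with $\lambda\in\Lambda_p(\theta)$ is open, as one sees by keeping $x$ fixed and solving \eqref{eq:loc1} for $z$.

We call $\theta$ \emph{good} if $L\neq0$ and, for some $k$, the set $\Lambda_p(\theta)$ meets $p^k\Zp^\times$. When $p\mid2n$ we require further that it meets every coset of $\Zp^{\times2}$ in $p^k\Zp^\times$. The good points form an open subset of $C(\Qp)$. In this section we show that it is never empty.

\begin{lemma}\label{lem:free}
If $p$ is free, then every $\theta\in C(\Qp)$ with $L\ne0$ is good. If in addition $p\nmid6c$ and $\theta\in C(\Zp)$, then $p\Zp^\times\subseteq\Lambda_p(\theta)$.
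\end{lemma}

\begin{proof}
For $z=cp^{-2j}$ with $j$ large, $Q(z)$ is a non-zero square. For all sufficiently small $\lambda\neq0$ condition \eqref{eq:loc2} holds, and $a-\veps\lambda^4(Lz+M)$ is a fourth power in $\Zp$. This gives the first claim. Under the additional assumptions $p\ge5$, and we can choose $z\in\Zp$ with $Q(z)$ a unit. The same argument then works for every $\lambda\in p\Zp^\times$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $p\ge7$ and let $\theta\in C(\Zp)$ with $L\ne0$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $p\nmid L$, then $\Zp^\times\subseteq\Lambda_p(\theta)$, and so $\theta$ is good.
\item If $p\ge59$ and $p\nmid nM$, then $\theta$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq:loc2} holds whenever $\lambda,z\in\Zp$. Condition \eqref{eq:loc3} holds if $Q(z)$ is a unit, and for $p\equiv1\bmod3$ it holds as soon as $Q(z)\ne0$.

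(i) Here $p\nmid c$, since $c$ divides $L$. Let $\lambda$ be a unit. Every $x\in\Zp$ determines $z\in\Zp$ through \eqref{eq:loc1}. If $p\equiv1\bmod3$, all but finitely many $x$ will do. Otherwise $p\ge11$, so $x^4$ and hence $z$ take at least four values modulo $p$. One of these is not a root of the cubic $Q$.

(ii) We may assume that $p\mid L$ and that $p$ is not free. If $p\equiv2\bmod3$, then $p\nmid c$ because $p\ne p_0$. In every case we can therefore fix $z\in\Zp$ satisfying \eqref{eq:loc3}. By Weil's bound the smooth plane quartic $M\lambda^4+\veps x^4=nw^4$ has at least $p+1-6\sqrt p>12$ points over $\mathbb{F}_p$, and at most $12$ of them have a zero coordinate. Thus \eqref{eq:loc1} has a solution modulo $p$ in units $\lambda,x$, and it lifts by Hensel's lemma.
\end{proof}

\begin{lemma}\label{lem:large}
For every $p\ge7$ there is a good point in $C(\Qp)$. If $p\nmid cm$, there is a point of $C(\Zp)$ with $p\nmid L$.
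\end{lemma}

\begin{proof}
Suppose first that $p\nmid cm$. If $p\nmid m^2-1$, the reduction of $C$ is smooth and has $p-\leg{3d}{p}$ points. This number is at least $8$, since $3d\equiv3\bmod7$ is a non-residue. If $p\mid m^2-1$, then by Proposition~\ref{prop:mu}(ii) the reduction is a pair of rational lines, with $2p-2$ smooth points. On the other hand $L$ vanishes at no more than six points of the reduction: at most two with $\nu=0$ and at most four with $\frac32\gamma=c\nu^2+m$. Some smooth point with $L\not\equiv0$ therefore exists. It lifts to $\Zp$, and the lift is good by Lemma~\ref{lem:integral}(i).

The remaining primes are $p_0$, $q_0,\dots,q_3$ and $t$. The first is free, and $C(\QQ)$ is infinite while $L$ has finitely many zeros, so Lemma~\ref{lem:free} applies. Let $p$ be one of the others. Then $p\mid m$ and $p\equiv1\bmod3$, so for each $\nu\in\Zp$ equation \eqref{eq:C} has a solution $\gamma\in\Zp$ with $3\gamma^2\equiv-1\bmod p$. Choose one with $L\ne0$. We have $M\equiv-4\gamma^3-\gamma\equiv\gamma/3\not\equiv0\bmod p$, and Lemma~\ref{lem:integral}(ii) applies.
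\end{proof}

Before turning to the small primes we record some valuations at $3$. The conic can be written as $3\gamma^2-d\eta^2=m^2-1$, and $\ord_3\mu=1$, $\ord_3m=5$. The two terms on the left have valuations of opposite parity. Hence every point of $C(\QQ_3)$ has
\begin{equation}\label{eq:3adic}
\ord_3\gamma\ge0,\qquad\ord_3\eta=0,\qquad\ord_3\nu=-3.
\end{equation}
Writing $Q(z)=cz^3+Q_2z^2+Q_1z+Q_0$ and using $3\parallel s$, we find
\begin{equation}\label{eq:Newton}
\ord_3c=0,\qquad\ord_3Q_2=5,\qquad\ord_3Q_1\ge1,\qquad\ord_3Q_0=-1.
\end{equation}

\begin{lemma}\label{lem:small}
For $p=2,3,5$ there is a good point in $C(\Qp)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free} we may assume that $p$ is not free.

\emph{The prime $2$.} Take $\nu=1$. Since $c\equiv m\equiv1\bmod16$, we have $m^2-1+12cm\equiv12\bmod32$, so \eqref{eq:C} has a solution $\gamma\in2\ZZ_2^\times$. Then $\sigma$ and $\beta+\frac12$ lie in $2\ZZ_2$. It follows that $\ord_2L=3$, and \eqref{eq:linear} at $z=0$ gives
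\[
M\equiv4+2+1-0\equiv7\bmod16.
\]
For $z\in4\ZZ_2$ we have $Q(z)\equiv-m-3\equiv4\bmod8$. As $\QQ_2(\sqrt{-3})$ is unramified, \eqref{eq:loc3} holds for such $z$, and so does \eqref{eq:loc2} for every unit $\lambda$.

Let $\lambda$ be any unit. Then $\veps(n-\lambda^4M)$ is congruent modulo $16$ to $0$ in case (A) and to $1$ in cases (B) and (C). It is therefore congruent modulo $32$ to $x^4$ for some $x\in\{0,1,2,3\}$. With this $x$ the solution $z$ of \eqref{eq:loc1} lies in $4\ZZ_2$. Hence $\ZZ_2^\times\subseteq\Lambda_2(\theta)$.

\emph{The prime $3$.} We are in case (C). Take any point with $L\ne0$ and let $z=-1/3$. By \eqref{eq:Newton} and $c\equiv2\bmod3$ we have $Q(z)\in3^{-3}(1+3\ZZ_3)$, which gives \eqref{eq:loc3}. By \eqref{eq:3adic} the numbers $9B(z)$ and $9Y(z)$ are units and $\ord_3(81R(z))=1$. Thus \eqref{eq:loc2} holds for $\lambda\in9\ZZ_3^\times$, and \eqref{eq:linear} shows that $g=9^4(Lz+M)$ satisfies
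\[
g=4c(81R)^2+6cd(9B)^4-36(9Y)^3-729(9Y)\equiv6cd\equiv3\bmod9.
\]
So $n/g$ lies in $1+3\ZZ_3$ and is a fourth power. Taking $x=0$, we see that $\Lambda_3(\theta)$ contains both of $\pm9(n/g)^{1/4}$. These lie in different cosets of $\ZZ_3^{\times2}$.

\emph{The prime $5$.} Suppose that $e=0$, and take any point with $L\ne0$. The form $3\gamma^2-12cm\nu^2$ is anisotropic modulo $5$ and $\ord_5(m^2-1)=2$, so $\gamma,\nu\in5\ZZ_5$. Put $z=1$ and $\lambda_0=1$. Then
\[
Q(1)\equiv c-m\equiv2,\qquad L+M\equiv-4\beta^3-\beta\equiv1\bmod5.
\]
Suppose that $e=1$. Since $d\equiv1-m^2\equiv1\bmod5$, there is a point with $\gamma=0$ and $\eta$ a unit. It has $\ord_5\nu=-2$ and $L\neq0$. Put $z=0$ and $\lambda_0=5$. Then $\ord_5B(0)=-1$, $\ord_5R(0)=2$ and $Y(0)\in\ZZ_5$. As $5\parallel s$, the number $Q(0)$ is a unit, and \eqref{eq:linear} gives $5^4M\equiv6cd\equiv3\bmod5$.

In both cases \eqref{eq:loc2} and \eqref{eq:loc3} hold for $\lambda\in\lambda_0\ZZ_5^\times$, and $g=\lambda_0^4(Lz+M)$ is congruent to $1+2e$ modulo $5$. Since $5\nmid n$ and $5$ is not free, the definition of $e$ shows that $n\equiv g$ or $n\equiv g+\veps\bmod5$. In the first event take $x=0$ and $\lambda=\lambda_0(n/g)^{1/4}$. In the second take $\lambda=\lambda_0$ and $x=(\veps(n-g))^{1/4}$.
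\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:eight}}\label{sec:proof}

We show that in each of the cases (A), (B) and (C) equation \eqref{eq:eps} has infinitely many solutions in integers. We choose $\theta$, $\lambda$ and $x$ in this order.

\begin{lemma}\label{lem:theta}
There is a point $\theta\in C(\QQ)$ which is good at every prime and has $\veps L<0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mu}(iii) and the Nullstellensatz there is a non-zero integer $\Delta$ such that, for $p\nmid\Delta$, no point of $C(\Zp)$ has $L\equiv M\equiv0\bmod p$. Let $\Sigma$ consist of the primes below $59$ and the prime divisors of $\Delta ncm(m^2-1)$. For $p\in\Sigma\setminus\{p_1\}$ let $U_p$ be the set of good points. Let $U_{p_1}$ be the set of points of $C(\ZZ_{p_1})$ at which $L$ is a unit. These points are good, and $U_{p_1}$ is stable under $\nu\mapsto-\nu$. All the $U_p$ are open, and they are non-empty by Lemmas~\ref{lem:large} and~\ref{lem:small}.

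In view of \eqref{eq:p1} and Proposition~\ref{prop:mu}, we can apply Proposition~\ref{prop:conic} to \eqref{eq:Cnorm}, with $D=3d$ and $k=3(m^2-1)$. We obtain $\theta\in C(\QQ)$ which is good at the primes of $\Sigma$ and integral outside $\Sigma\cup\cP_a$. On $C(\mathbb{R})$ we have $L\sim8c^2m\nu^3$ as $|\nu|\to\infty$, so we may also demand that $\veps L<0$. The point $\theta$ is good at the primes of $\cP_a$ by Lemma~\ref{lem:free}, and at all remaining primes by Lemma~\ref{lem:integral}.
\end{proof}

Fix such a point and abbreviate $\Lambda_p(\theta)$ to $\Lambda_p$.

\begin{lemma}\label{lem:lambda}
Infinitely many positive integers $\lambda$ lie in $\Lambda_p$ for every $p$.
\end{lemma}

\begin{proof}
Let $T$ be a finite set of primes containing the divisors of $30cn$, outside which $\theta$ is integral and $L$ is a unit. For $p\in T$ let $k_p\ge0$ be an exponent as in the definition of a good point, and put $\lambda_0=\prod_{p\in T}p^{k_p}$. Fix $\ell_0\in\cP_a\setminus T$. For $p\in T$ choose $\lambda_p\in\Lambda_p\cap\lambda_0\Zp^\times$, subject to $\lambda_p\in\lambda_0\ell_0\Zp^{\times2}$ when $p\mid2n$.

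By Dirichlet's theorem there are infinitely many primes $\ell\notin T$ so close to $\lambda_p/\lambda_0$, for all $p\in T$, that $\lambda_0\ell\in\Lambda_p$ for $p\in T$ and $\ell/\ell_0\in\Zp^{\times2}$ for $p\mid2n$. By quadratic reciprocity such an $\ell$ belongs to $\cP_a$. Hence $\lambda_0\ell\in\Lambda_\ell$ by Lemma~\ref{lem:free}. At every other prime $\lambda_0\ell$ is a unit and Lemma~\ref{lem:integral}(i) applies.
\end{proof}

For $\lambda$ as in Lemma~\ref{lem:lambda} define
\[
z(x)=\frac{n-\lambda^4M-\veps x^4}{\lambda^4L},\qquad P(x)=\lambda^2Q(z(x)).
\]
The polynomial $P\in\QQ[x]$ has degree $12$. Its leading coefficient is positive because $\veps L<0$.

\begin{lemma}\label{lem:irreducible}
For all but finitely many such $\lambda$ the polynomial $P$ is irreducible over $\QQ$.
\end{lemma}

\begin{proof}
By \eqref{eq:Newton} the $3$-adic Newton polygon of $Q$ is a single segment of slope $1/3$, so $Q$ is irreducible. Let $\zeta$ be a root, $F=\QQ(\zeta)$ and $\tau=L\zeta+M$. By Capelli's lemma $P$ is irreducible provided that $x^4-b$ is irreducible over $F$, where $b=\veps(n-\lambda^4\tau)$. This can fail only if $b\in F^2$ or $b\in-4F^4$, and then one of $\pm\N_{F/\QQ}(n-\lambda^4\tau)$ is a rational square.

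The three conjugates of $\tau$ are distinct and non-zero, so this norm is a separable polynomial of degree $12$ in $\lambda$. By Siegel's theorem it is plus or minus a square for only finitely many integers $\lambda$.
\end{proof}

Fix $\lambda$ satisfying both lemmas. Let $T$ be a finite set of primes containing those below $13$, outside which $\theta$ is integral and $c$, $L$ and $\lambda$ are units. For $p\notin T$ the polynomials $z(x)$ and $P(x)$ have coefficients in $\Zp$. Moreover $P$ has unit leading coefficient and degree less than $p$, so it takes a unit value. For $p\in T$, the fact that $\lambda\in\Lambda_p$ provides $x_p\in\Zp$ such that $z(x_p)$ satisfies \eqref{eq:loc2} and \eqref{eq:loc3}.

Lemma~\ref{lem:H} now gives infinitely many integers $x$, as close as we please to the $x_p$, such that $P(x)$ is positive and is a unit outside $T$ except at one prime $q$. For such $x$ and $z=z(x)$, condition \eqref{eq:loc2} holds at every prime. Hence $\lambda B(z)$, $\lambda(Y(z)\pm\frac12)$ and $P(x)$ are integers.

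The symbol $(-3,P(x))$ is trivial at infinity, at the primes of $T$, and at every other prime different from $q$. By the product formula it is trivial at $q$ as well. Thus every prime congruent to $2$ modulo $3$ divides the positive integer $P(x)$ to an even power, and consequently
\[
P(x)=u_1^2+u_1u_2+u_2^2
\]
with $u_1,u_2\in\ZZ$. All the conditions \eqref{eq:goal} are met, so \eqref{eq:eps} has infinitely many solutions in integers.

If $n$ is as in Theorem~\ref{thm:eight}, then one of $n$, $-n$ falls under (B) or (C), and that theorem follows. Finally let $n$ be coprime to $15$. Changing its sign if necessary, we may assume that $n\equiv0,1,\dots,8\bmod16$. The classes $0,\dots,6$ are covered by Example~\ref{ex:easy}, the class $7$ by case (A) with $\veps\equiv n\bmod3$, and the class $8$ by Theorem~\ref{thm:eight}. Together with Example~\ref{ex:56} this proves Theorem~\ref{thm:main}. \qed

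\end{document}
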